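\documentclass[11pt]{article}
\usepackage[total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}{Conjecture}
\newtheorem*{CLA}{Claim}
\newcommand{\pbar}{\overline{\varphi}}
\newcommand{\sbar}{\overline{\psi}}

\begin{document}
\title{A short proof of the vertex-splitting conjecture\\ for graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph that arises from a connected $\Delta$-regular class~1 graph when one vertex is split into two adjacent vertices. In 1997, Hilton and Zhao conjectured that $G$ is edge-chromatic critical if $\Delta>(n-1)/3$. Cao, Chen and Shan proved this for $\Delta\ge 3(n-1)/4$, and Qi and Feng for $\Delta\ge(2n-4)/3$, in both cases through adjacency lemmas for Kierstead paths. We give a short, self-contained proof of the theorem of Cao, Chen and Shan that uses only parity and Kempe changes. A brief additional argument lowers the bound to $\Delta\ge (n-1)/2$.
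\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. An \emph{edge $k$-coloring} of a graph $G$ gives each edge a color from $\{1,\dots,k\}$ so that edges with a common end get different colors. The least $k$ for which one exists is the \emph{chromatic index} $\chi'(G)$. By Vizing's theorem~\cite{Vizing}, it equals the maximum degree $\Delta(G)$ or $\Delta(G)+1$, and $G$ is accordingly of \emph{class~1} or \emph{class~2}. Telling the two classes apart is NP-complete~\cite{Holyer}. However, since color classes are matchings, $G$ is of class~2 whenever it is \emph{overfull}, that is, whenever $|E(G)|>\Delta(G)\lfloor |V(G)|/2\rfloor$.

A class~2 graph of maximum degree $\Delta$ is \emph{edge-chromatic critical}, or \emph{$\Delta$-critical}, if all its proper subgraphs have edge $\Delta$-colorings. A \emph{vertex-splitting} of a graph $H$ at $v$ replaces $v$ by two adjacent vertices $a$ and $b$, and joins each former neighbor of $v$ to exactly one of them, with $a$ and $b$ each receiving at least one such neighbor. Hilton and Zhao~\cite{HZ} predicted that this operation turns dense regular class~1 graphs into critical graphs.

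\begin{CON}[Vertex-splitting conjecture]
Let $H$ be a connected $\Delta$-regular class~1 graph on $n-1$ vertices, where $\Delta>\frac{n-1}{3}$. Then every vertex-splitting of $H$ yields a $\Delta$-critical graph.
\end{CON}

One exception has to be made: subdividing a chord of the Wagner graph gives a non-critical graph with $n=9$ and $\Delta=3$ (see~\cite{QTG}). Hilton and Zhao settled the case in which $\Delta$ is at least about $0.82n$. Song~\cite{Song} treated $\Delta\ge\frac{n-1}{2}$ when both new vertices have degree less than $\Delta$. For arbitrary splittings, Cao, Chen and Shan~\cite{CCS} reached $\Delta\ge\frac{3(n-1)}{4}$, and Qi and Feng~\cite{QF} reached $\Delta\ge\frac{2n-4}{3}$. Qi, Tian and Gutin~\cite{QTG} studied triangle-free graphs. Very recently, Chen, Folz and Shan~\cite{CFS} deduced the conjecture for sufficiently large $n$ from their proof of the Overfull Conjecture for large graphs. Our purpose is to give a simple proof of the following theorem.

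\begin{THM}[Cao, Chen and Shan~\cite{CCS}]\label{thm:main}
Let $H$ be a $\Delta$-regular class~1 graph on $n-1$ vertices, and let $G$ arise from $H$ by a vertex-splitting. If $\Delta\ge\frac{3(n-1)}{4}$, then $G$ is $\Delta$-critical.
\end{THM}

The proofs in~\cite{CCS,QF} rely on multifans and on a theorem about four-vertex Kierstead paths from~\cite{SSTF}. They first reduce the problem to the subdivision of an edge, and then apply an adjacency lemma for general class~2 graphs, proved by several sequences of recolorings. Our proof needs none of these ingredients. If an edge $xy$ cannot be deleted to leave a $\Delta$-colorable graph, then parity forces $x$ and $y$ to miss the same color in every coloring of $G-ab-xy$. Using this fact and the symmetry of a triangle on $xy$, we find a two-colored path from the third vertex of the triangle that would have to end at both $x$ and $y$.

With a little more work, the method gives a better bound.

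\begin{THM}\label{thm:half}
The conclusion of Theorem~\ref{thm:main} holds whenever $\Delta\ge\frac{n-1}{2}$.
\end{THM}

For large $n$ this is contained in~\cite{CFS}, but we have not found it in the literature for all $n$. The Wagner example shows that $\frac{n-1}{2}$ cannot be replaced by $\frac{n-3}{2}$.

Section~\ref{sec:prelim} collects notation and three easy lemmas. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from a lemma on triangles, which is proved in Section~\ref{sec:lemma}. Section~\ref{sec:half} proves Theorem~\ref{thm:half} and is not needed for Theorem~\ref{thm:main}.

\section{Definitions and Preliminary Results}\label{sec:prelim}

From now on, $H$ is a $\Delta$-regular class~1 graph on $n-1$ vertices, and $G$ arises from $H$ by splitting $v$ into $a$ and $b$. We identify the edges of $G-ab$ with those of $H$. A \emph{coloring} always means an edge $\Delta$-coloring. Each color class of a coloring of $H$ is a perfect matching, so $n-1$ is even. As $\Delta(G)=\Delta$ and $|E(G)|=\Delta\frac{n-1}{2}+1$, the graph $G$ is overfull. It has no isolated vertex, so it is $\Delta$-critical if and only if $G-e$ has a coloring for every edge $e$.

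A vertex $z$ \emph{misses} a color if no edge at $z$ has that color, and $\pbar(z)$ is the set of colors that $z$ misses in a coloring $\varphi$. The edges of two colors $\sigma,\tau$ form disjoint paths and cycles. If $z$ misses exactly one of $\sigma,\tau$, then $z$ is an end of one of these paths, the \emph{$(\sigma,\tau)$-path from $z$}. A vertex that misses $\sigma$ or $\tau$ can lie on this path only as an end. The \emph{$(\sigma,\tau)$-swap at $z$} (a Kempe change) exchanges the two colors along the path. It yields another coloring, and changes the missing colors only at the two ends.

The first lemma holds because each color class is a matching.

\begin{LEM}[Parity Lemma]\label{lem:parity}
In a coloring of a graph of even order, each color is missed by an even number of vertices.
\end{LEM}

\begin{LEM}[Hilton and Zhao~\cite{HZ}]\label{lem:near}
If $e\in E(G)$ is incident with $a$ or $b$, then $G-e$ has a coloring.
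\end{LEM}

\begin{proof}
A coloring of $H$ is a coloring of $G-ab$ in which the edges at $a$ and $b$ all have different colors. If $e\ne ab$, delete $e$ and give its color to $ab$.
\end{proof}

\begin{LEM}\label{lem:basic}
Let $xy\in E(H-v)$ and $R=G-ab-xy$. If $G-xy$ has no coloring, then the following hold.
\begin{enumerate}[(a)]
\item In every coloring of $R$, the vertices $x$ and $y$ miss the same color.
\item Suppose that this color is $1$, and that $b$ misses exactly one of the colors $1,\sigma$. Then the $(1,\sigma)$-path from $b$ contains neither $x$ nor $y$.
\item For each edge $e$ of $R$ at $x$, there is a coloring of $R$ in which $b$ misses the color of $e$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) Every color appears at $a$ or $b$, as otherwise we could color $ab$. Only $\Delta$ edges of $R$ meet $\{a,b\}$, so their colors are distinct, and we have a coloring of $H-xy$. In it, $x$ and $y$ miss one color each and the other vertices miss none. Now apply Lemma~\ref{lem:parity}.

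(b) Otherwise the path ends at $x$ or $y$, and the swap along it changes the missing color at just one of these two vertices, contrary to (a).

(c) Restrict a coloring of $H$ to $R$. Let $1$ be the color missed by $x$ and $y$, and let $\alpha$ be the color of $e$. As $d_R(b)<\Delta$, the vertex $b$ misses some color $\sigma$. If $b$ does not miss $1$, do the $(1,\sigma)$-swap at $b$. Now $b$ misses $1$; if it does not miss $\alpha$, do the $(1,\alpha)$-swap at $b$. By (b), neither swap recolors an edge at $x$ or $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The theorem follows from the next lemma, which needs no lower bound on $\Delta$. Its configuration is the one used by Qi and Feng, and it can also be derived from their more general adjacency lemma~\cite[Lemma~3.1]{QF}. What is new is the direct proof in Section~\ref{sec:lemma}.

\begin{LEM}\label{lem:triangle}
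Let $xy\in E(H-v)$. If $v$, $x$ and $y$ have a common neighbor in $H$, then $G-xy$ has a coloring.
\end{LEM}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Each vertex of $H$ is nonadjacent to at most $\frac{n-1}{4}$ vertices, itself included. Hence any three vertices of $H$ have a common neighbor. By Lemmas~\ref{lem:near} and~\ref{lem:triangle}, $G-e$ has a coloring for every edge $e$.
\end{proof}

\section{Proof of Lemma~\ref{lem:triangle}}\label{sec:lemma}

Suppose that $G-xy$ has no coloring. Let $u$ be a common neighbor of $v,x,y$, and name $a$ and $b$ so that $ub\in E(G)$. Put
\[
R=G-ab-xy\qquad\text{and}\qquad D=R-ux-uy.
\]
In any coloring of $D$, each of $u,x,y$ misses exactly two colors. The following claim is a variant of Vizing's fan argument; a similar step appears in~\cite[Claim~2]{CCS}.

\begin{CLA}
Let $\{z,z'\}=\{x,y\}$, and let $\psi$ be a coloring of $D$ with
\[
\sbar(u)=\{\sigma,\tau\},\qquad \sbar(z')=\{1,\tau\},\qquad 1\in\sbar(z),\qquad \sigma\notin\sbar(z).
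\]
Then the $(1,\sigma)$-path from $u$ ends at $z$.
\end{CLA}

\begin{proof}
If not, the path avoids $z$. Do the $(1,\sigma)$-swap at $u$, and then color $uz$ with $1$ and $uz'$ with $\tau$. In the resulting coloring of $R$, the vertex $z'$ misses $1$ or $\sigma$, while $z$ misses neither. This contradicts Lemma~\ref{lem:basic}(a).
\end{proof}

By Lemma~\ref{lem:basic}(c), $R$ has a coloring in which $b$ misses the color of $ux$. Let $1$ be the color missed by $x$ and $y$, and let $\alpha,\beta,\gamma$ be the colors of $ux,ub,uy$, respectively. We have $\beta\ne1$, since otherwise $bux$ would be the $(1,\alpha)$-path from $b$, contrary to Lemma~\ref{lem:basic}(b). Thus $1,\alpha,\beta,\gamma$ are distinct. The restriction $\varphi$ of this coloring to $D$ satisfies
\[
\pbar(u)=\{\alpha,\gamma\},\qquad \pbar(x)=\{1,\alpha\},\qquad \pbar(y)=\{1,\gamma\},\qquad \alpha\in\pbar(b);
\]
see Figure~\ref{fig}. Let $P$ be the $(1,\beta)$-path from $u$ in $D-ub$.

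\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={draw,circle,minimum size=6mm,inner sep=0pt}]
\node[vx,label=left:{$\{\alpha,\dots\}$}] (b) at (-2.4,0) {$b$};
\node[vx,label=below:{$\{\alpha,\gamma\}$}] (u) at (0,0) {$u$};
\node[vx,label=right:{$\{1,\alpha\}$}] (x) at (2.2,0.7) {$x$};
\node[vx,label=right:{$\{1,\gamma\}$}] (y) at (2.2,-0.7) {$y$};
\draw[thick] (b)--node[above]{$\beta$}(u);
\draw[dotted,thick] (u)--(x);
\draw[dotted,thick] (u)--(y);
\draw[dotted,thick] (x)--(y);
\end{tikzpicture}
\caption{Missing colors under $\varphi$. The dotted edges are not in $D$.}
\label{fig}
\end{figure}

If we recolor $ub$ with $\alpha$, then $u$ misses $\beta$ and $\gamma$, and the Claim with $(z,\sigma,\tau)=(x,\beta,\gamma)$ shows that $P$ ends at $x$.

Now return to $\varphi$. If $b$ misses $\gamma$, let $\psi=\varphi$. Otherwise obtain $\psi$ from $\varphi$ by the $(\alpha,\gamma)$-swap at $b$ in $D$. Either way, $\gamma\in\sbar(b)$ and $\sbar(u)=\{\alpha,\gamma\}$, and the edges colored $1$ or $\beta$ are unchanged. The missing colors have changed at no more than one of $x$ and $y$.

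If they have changed at neither, recolor $ub$ with $\gamma$. Then $u$ misses $\beta$ and $\alpha$, and the Claim with $(z,\sigma,\tau)=(y,\beta,\alpha)$ shows that $P$ ends at $y$, a contradiction.

If they have changed at one of them, then $\sbar(x)=\sbar(y)=\{1,\tau\}$, where $\{\sigma,\tau\}=\{\alpha,\gamma\}$. The Claim now applies to $\psi$ both with $z=x$ and with $z=y$. So the $(1,\sigma)$-path from $u$ ends at both $x$ and $y$, again a contradiction. \qed

\section{Proof of Theorem~\ref{thm:half}}\label{sec:half}

Suppose that $G-xy$ has no coloring for some edge $xy$. By Lemma~\ref{lem:near}, $xy\in E(H-v)$. Put $R=G-ab-xy$. Lemma~\ref{lem:basic}(c) shows that $bx$ is not an edge, since $b$ could not miss its color. The roles of $a,b$ and of $x,y$ are symmetric, so
\begin{equation}\label{eq:far}
v\text{ is adjacent in $H$ to neither $x$ nor $y$.}
\end{equation}

We first show that the splitting is the subdivision of an edge. This is known~\cite{Song,CCS}, and we include a proof for completeness. By~\eqref{eq:far} and $\Delta\ge\frac{n-1}{2}$, the vertices $v$ and $x$ have a common neighbor $u\ne y$, say with $ub\in E(G)$. By Lemma~\ref{lem:basic}(c), take a coloring of $R$ in which $b$ misses the color $\alpha$ of $ux$. Let $1$ be the color missed by $x$ and $y$.

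Suppose that $b$ misses a second color $\sigma$. If $b$ does not miss $1$, do the $(1,\sigma)$-swap at $b$. Now $b$ misses both $1$ and $\alpha$. Do the $(1,\beta)$-swap at $b$, where $\beta$ is the current color of $ub$. Neither swap involves $\alpha$, and by Lemma~\ref{lem:basic}(b) the vertices $x$ and $y$ still miss $1$. But now $bux$ is the $(1,\alpha)$-path from $b$, contrary to Lemma~\ref{lem:basic}(b). Hence $b$ misses only one color, so $d_G(b)=\Delta$ and $d_G(a)=2$. In other words, $G$ arises from $H$ by subdividing an edge $vc$. By~\eqref{eq:far}, $c\notin\{x,y\}$.

Since $G-xy$ has no coloring, $v$ and $c$ miss the same color in every coloring of $H-vc-xy$. By Lemma~\ref{lem:parity}, so do $x$ and $y$. Consequently, the graph obtained from $H$ by subdividing $xy$ and deleting $vc$ has no coloring either. Subdividing an edge is a vertex-splitting at either of its ends. We may therefore apply~\eqref{eq:far} and Lemma~\ref{lem:triangle} with any of $v,c,x,y$ as the split vertex. It follows that $H$ has no edge between $\{v,c\}$ and $\{x,y\}$, and that no three of these four vertices have a common neighbor. Counting the edges of $H$ between $\{v,c,x,y\}$ and the other $n-5$ vertices gives
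\[
4(\Delta-1)\le 2(n-5).
\]
Thus $\Delta\le\frac{n-3}{2}$, a contradiction. \qed

\end{document}
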